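\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Integrating relative Rota--Baxter operators]{Integrating relative Rota--Baxter operators\\ by one ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Sheng and Zhu proved that a relative Rota--Baxter operator $B$ on a Lie algebra integrates to a unique local relative Rota--Baxter operator on the Lie group, and that integration is a functor adjoint to differentiation. We give a short elementary proof. The integrated operator sends $\exp u$ to $\gamma(1)$, where $\gamma^{-1}\dot\gamma=B(\gamma^{-1}\cdot u)$ and $\gamma(0)=e$. One identity between mixed partial derivatives, together with uniqueness for ordinary differential equations, gives differentiation, existence, uniqueness and functoriality. Semidirect products, the subgroup--subalgebra correspondence and the Frobenius theorem are not needed.
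\end{abstract}

\maketitle

\section{The theorem}

Let $G$ and $H$ be finite-dimensional real Lie groups with Lie algebras $\g$ and $\h$, and let $G$ act smoothly on $H$ by automorphisms. We write $g\cdot h$ for this action, and $g\cdot u$ and $x\cdot u$ for the induced actions of $g\in G$ and $x\in\g$ on $u\in\h$. A group element placed before a tangent vector without a dot denotes left translation. The exponential map of $H$ is $\exp$.

A \emph{relative Rota--Baxter operator} (of weight $1$) is a linear map $B:\h\to\g$ such that
\begin{equation}\label{alg}
[Bu,Bv]=B[u,v]_B,\qquad\text{where}\quad [u,v]_B=(Bu)\cdot v-(Bv)\cdot u+[u,v].
\end{equation}
A \emph{local relative Rota--Baxter operator} is a smooth map $F:U\to G$, defined on an open neighbourhood $U$ of $e$ in $H$, such that
\begin{equation}\label{grp}
F(a)F(b)=F(a\star b),\qquad\text{where}\quad a\star b=a\,(F(a)\cdot b),
\end{equation}
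whenever $a,b,a\star b\in U$. Taking $a=b=e$ gives $F(e)=e$. Two local operators are identified if they agree near $e$.

A \emph{morphism} $B_1\to B_2$ is a pair of Lie algebra endomorphisms $\psi_\g,\psi_\h$ of $\g,\h$ with
\begin{equation}\label{moralg}
\psi_\h(x\cdot u)=\psi_\g(x)\cdot\psi_\h(u),\qquad \psi_\g B_1=B_2\psi_\h .
\end{equation}
A \emph{morphism} $F_1\to F_2$ is a pair of Lie group endomorphisms $\Psi_G,\Psi_H$ of $G,H$ with
\begin{equation}\label{morgrp}
\Psi_H(g\cdot h)=\Psi_G(g)\cdot\Psi_H(h)\ \text{ for all }g,h,\qquad \Psi_G\circ F_1=F_2\circ\Psi_H\ \text{ near }e.
\end{equation}

\begin{theorem}\label{main}
\textup{(a)} The map $F\mapsto dF_e$ is a bijection from local relative Rota--Baxter operators to relative Rota--Baxter operators. Its inverse is $B\mapsto F_B$, where $F_B(\exp u)=\gamma_u(1)$ for small $u\in\h$, and $\gamma_u$ is the curve in $G$ solving
\begin{equation}\label{ode}
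\gamma^{-1}\dot\gamma=B(\gamma^{-1}\cdot u),\qquad \gamma(0)=e.
\end{equation}

\textup{(b)} If $G$ and $H$ are connected and simply connected, differentiation is also bijective on morphisms. It is therefore an isomorphism of categories, and its inverse, the integration functor, is both left and right adjoint to it.
\end{theorem}

This contains the main theorem of Jiang, Sheng and Zhu: existence and uniqueness of the local integration, its functoriality, and the adjunction \cite[Theorems 5.3--5.5]{JSZ}. It also contains the differentiation theorem \cite[Theorem 4.1]{JSZ}, on which the adjunction depends. Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{ve} is a supplement, which recovers the van Est theorems of \cite{JSZ} from the same computation. No result of \cite{JSZ} is used.

\section{Previous proofs and what is new}

\subsection*{Previous work}
Guo, Lang and Sheng \cite{GLS} introduced Rota--Baxter operators on Lie groups and differentiated them, in the case of the adjoint action. The simplest earlier proof of local integration that I know is the original one in \cite{JSZ}. The graph of $B$ is shown to be a subalgebra of $\g\ltimes\h$. The subgroup--subalgebra correspondence integrates it to a subgroup of $G\ltimes H$, and the inverse function theorem exhibits a piece of that subgroup as the graph of a map $F$. Uniqueness and functoriality are deduced from the implicit formula
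\[
F\bigl(\mathrm{pr}_H\exp_{G\ltimes H}(Bu,u)\bigr)=\exp_G(Bu).
\]
Differentiation is proved separately, by a long computation of second derivatives.

The same graph construction underlies the criteria for global integrability in \cite{JSZ2}. There are also formal integrations for the adjoint action, obtained from Rota--Baxter operators on enveloping algebras \cite{GKST,BGW}. These concern complete filtered Lie algebras and algebraic groups, and do not treat the smooth relative statement.

\subsection*{What is new}
The contribution is the proof, together with the description \eqref{ode} of the integrated operator. I do not claim the correspondence itself as new. The proof is simpler in three respects.

\begin{enumerate}
\item \emph{No integration theorem is quoted in part (a).} The graph proof leaves the integrability to the subgroup--subalgebra correspondence, which is usually proved by the Frobenius theorem or the Baker--Campbell--Hausdorff formula. Here that input is replaced by the fact that a solution of the linear equation \eqref{lin} which starts at zero stays at zero. Part (a) uses only basic calculus on Lie groups (the exponential chart and the Maurer--Cartan equation) and existence, uniqueness and smooth dependence for ordinary differential equations.
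\item \emph{No auxiliary group is constructed.} There is no semidirect product, immersed subgroup or projection to invert. The value of $F$ is given directly at a prescribed point $\exp u$.
\item \emph{The separate arguments merge.} Differentiation and integration are two readings of the identity \eqref{key}. Uniqueness, the group identity \eqref{grp} and functoriality each say that two curves solve the same initial value problem.
\end{enumerate}

Part (b) uses Lie's second theorem once, to lift $\psi_\g$ and $\psi_\h$ to the groups. These lifts are already part of the statement of \cite[Theorem 5.4]{JSZ}.

\subsection*{Sources of the ideas}
The method adapts the classical Cartan--Darboux treatment of homomorphisms by logarithmic derivatives (see \cite[Chapter 3]{Sh} and \cite[\S8.1.2]{GN}), and the classical device of solving a total differential equation along rays. For the trivial action it reduces to a standard proof of the local form of Lie's second theorem. The vector fields in \eqref{ode} are analogues of the dressing vector fields of \cite{STS,LW}. The curve $p=\gamma^{-1}\cdot u$ satisfies $\dot p=-(Bp)\cdot p$, the post-Lie flow equation studied in \cite{ELMM}. An argument similar to Step~3 below is used in \cite[Proposition 2.14]{GGHZ} to show that the solution map of a linear matrix differential equation is a relative Rota--Baxter operator.

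\section{Proof of Theorem \ref{main}}\label{proof}

Let $B:\h\to\g$ be any linear map. Equation \eqref{ode} is autonomous and its right side is linear in $u$, so $\gamma_0\equiv e$ and $\gamma_{tu}(1)=\gamma_u(t)$. Choose an open ball $\Omega$ about $0$ in $\h$ on which $u\mapsto\gamma_u(1)$ is defined and smooth, and on which $\exp$ is a diffeomorphism onto an open set. Then $F_B$ is smooth on $\exp\Omega$, and $F_B(\exp tu)=\gamma_u(t)$ for $u\in\Omega$ and $0\le t\le1$. In particular $(dF_B)_e=B$.

We pass between \eqref{alg} and \eqref{grp} through the first-order equation
\begin{equation}\label{E}
F(h)^{-1}\,dF_h(hu)=B\bigl(F(h)^{-1}\cdot u\bigr)\qquad(h\text{ in the domain of }F,\ u\in\h).
\end{equation}

\subsection*{The one computation}
For smooth maps $g(t,s)\in G$ and $h(t,s)\in H$, put
\[
x=g^{-1}\partial_tg,\qquad y=g^{-1}\partial_sg,\qquad
p=g^{-1}\cdot(h^{-1}\partial_th),\qquad q=g^{-1}\cdot(h^{-1}\partial_sh).
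\]
Then
\begin{equation}\label{mc}
\partial_sx-\partial_ty=[x,y],\qquad \partial_sp-\partial_tq=x\cdot q-y\cdot p+[p,q].
\end{equation}
The first identity is the Maurer--Cartan equation of $G$. (For matrix groups it is just $\partial_s\partial_tg=\partial_t\partial_sg$.) The second is the product rule: differentiating the factor $g^{-1}$ contributes $-y\cdot p+x\cdot q$, and the Maurer--Cartan equation of $H$ contributes $g^{-1}\cdot[h^{-1}\partial_th,h^{-1}\partial_sh]=[p,q]$. Apply $B$ to the second identity and subtract it from the first:
\begin{equation}\label{key}
\partial_s(x-Bp)-\partial_t(y-Bq)=[x,y]-B\bigl(x\cdot q-y\cdot p+[p,q]\bigr).
\end{equation}

\subsection*{Step 1: uniqueness and differentiation}
Let $F$ satisfy \eqref{grp}, and put $B=dF_e$. For $b=\exp(t\,F(h)^{-1}\cdot u)$ we have $h\star b=h\exp tu$. Hence $F(h\exp tu)=F(h)F(b)$ for small $t$, and differentiating at $t=0$ gives \eqref{E}.

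By \eqref{E}, the curve $F(\exp tu)$ solves \eqref{ode}. So $F=F_B$ near $e$.

Now take $h=\exp(tu+sv)$ and $g=F(h)$. By \eqref{E} we have $x=Bp$ and $y=Bq$, so the left side of \eqref{key} vanishes. At $t=s=0$ we have $p=u$ and $q=v$, and \eqref{key} becomes \eqref{alg}.

\subsection*{Step 2: if $B$ satisfies \eqref{alg}, then $F=F_B$ satisfies \eqref{E}}
Fix $u\in\Omega$ and $v\in\h$. For $0\le t\le1$ and small $s$, take
\[
h=\exp\bigl(t(u+sv)\bigr),\qquad g=F(h)=\gamma_{u+sv}(t).
\]
Since $h^{-1}\partial_th=u+sv$, equation \eqref{ode} says that $x=Bp$. Write $y=Bq+\delta$ and substitute in \eqref{key}. The terms without $\delta$ cancel by \eqref{alg}, leaving
\begin{equation}\label{lin}
-\partial_t\delta=[Bp,\delta]+B(\delta\cdot p).
\end{equation}
This is a homogeneous linear equation for $\delta$. At $t=0$ both $g$ and $h$ equal $e$ for all $s$, so $\delta=0$ there. Hence $\delta\equiv0$, that is, $y=Bq$. At $(t,s)=(1,0)$ this is \eqref{E} at the point $\exp u$, on the tangent vector $\partial_sh=d\exp_u(v)$. Every tangent vector of $\exp\Omega$ has this form.

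\subsection*{Step 3: this $F$ satisfies \eqref{grp}}
By continuity of $\star$, there is a ball $\Omega_0\subseteq\Omega$ about $0$ such that $U=\exp\Omega_0$ satisfies $U\star U\subseteq\exp\Omega$. Let $a\in U$ and $v\in\Omega_0$, and put $w=F(a)\cdot v$, so that $a\star\exp tv=a\exp tw$. For $0\le t\le1$, the curves $F(a\exp tw)$ and $F(a)\gamma_v(t)$ both solve
\[
g^{-1}\dot g=B(g^{-1}\cdot w),\qquad g(0)=F(a).
\]
The first does so by \eqref{E}. The second does so by \eqref{ode}, because $(F(a)\gamma_v)^{-1}\cdot w=\gamma_v^{-1}\cdot v$. They therefore agree, and $t=1$ gives $F(a\star\exp v)=F(a)F(\exp v)$. So $F|_U$ is a local relative Rota--Baxter operator with differential $B$. This proves (a).

\subsection*{Step 4: morphisms}
Let $G$ and $H$ be connected and simply connected, and let $F_i=F_{B_i}$ for $i=1,2$. Differentiating \eqref{morgrp} gives \eqref{moralg}, and differentiation is a functor by the chain rule.

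Conversely, let $(\psi_\g,\psi_\h)$ satisfy \eqref{moralg}. By Lie's second theorem there are unique endomorphisms $\Psi_G,\Psi_H$ with these differentials. We check \eqref{morgrp}. Exponentiating the first equation of \eqref{moralg} gives
\[
\psi_\h(g\cdot u)=\Psi_G(g)\cdot\psi_\h(u)
\]
for $g\in\exp_G\g$, and hence for all $g$, since these elements generate $G$. So the homomorphisms $h\mapsto\Psi_H(g\cdot h)$ and $h\mapsto\Psi_G(g)\cdot\Psi_H(h)$ have the same differential, and are equal.

Next, if $\gamma$ solves \eqref{ode} for $(B_1,u)$, then $g=\Psi_G\circ\gamma$ satisfies
\[
g^{-1}\dot g=\psi_\g B_1(\gamma^{-1}\cdot u)=B_2(g^{-1}\cdot\psi_\h u),\qquad g(0)=e,
\]
which is \eqref{ode} for $(B_2,\psi_\h u)$. Thus $\Psi_G(F_1(\exp u))=F_2(\exp\psi_\h u)=F_2(\Psi_H(\exp u))$ for small $u$.

So differentiation is bijective on objects and on morphisms. Its inverse is then a functor, and mutually inverse functors are adjoint on both sides, with identity unit and counit. This proves (b). \qed

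\subsection*{Example}
Let $G=H=(\mathbb R,+)$, with $g\cdot h=\mathrm e^{g}h$ and $B=\mathrm{id}$. Then \eqref{ode} reads $\dot\gamma=\mathrm e^{-\gamma}u$, so $F(u)=\log(1+u)$. Identity \eqref{grp} becomes $(1+a)(1+b)=1+a+(1+a)b$. By Step~1, an operator defined on all of $H$ would give solutions of \eqref{ode} for all time. Here they blow up, so the word ``local'' cannot be dropped. Non-integrable examples were given earlier in \cite{JSZ2}.

\section{Supplement: the van Est theorems}\label{ve}

Let $F$ satisfy \eqref{grp} on $U=H$, and put $B=dF_e$. By Step~1, equation \eqref{E} holds on all of $H$. Following \cite{JSZ}, define
\begin{gather*}
h^\dagger=F(h)^{-1}\cdot h^{-1},\qquad T_h(g)=F(g\cdot h)^{-1}\,g\,F(h),\\
\Theta(h)=(dT_{h^\dagger})_e,\qquad \theta(u)z=[Bu,z]+B(z\cdot u)\quad(z\in\g).
\end{gather*}
The map $\theta$ has already appeared: \eqref{lin} reads $\partial_t\delta+\theta(p)\delta=0$.

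\begin{proposition}\label{desc}
$H_\star=(H,\star)$ is a Lie group with Lie algebra $\h_B=(\h,[\,,]_B)$, and $\Theta$ is a representation of $H_\star$ on $\g$ with differential $\theta$.
\end{proposition}

\begin{proof}
By \eqref{grp}, both $(a\star b)\star c$ and $a\star(b\star c)$ equal $a\,(F(a)\cdot b)\,((F(a)F(b))\cdot c)$. The element $e$ is a two-sided unit, and $h^\dagger$ is a right inverse depending smoothly on $h$. So $H_\star$ is a Lie group.

Left translation by $h$ in $H_\star$ has differential $v\mapsto h(F(h)\cdot v)$ at $e$. Take $h=\exp(tu+sv)$ and $g=F(h)$. Then $p$ and $q$ are the left logarithmic derivatives of $h$ in $H_\star$. By the Maurer--Cartan equation of $H_\star$, their bracket in its Lie algebra is $\partial_sp-\partial_tq$. By \eqref{mc} and \eqref{E}, this equals $[p,q]_B$. Setting $t=s=0$ identifies the Lie algebra as $\h_B$.

The definitions give $g\cdot(a\star b)=(g\cdot a)\star(T_a(g)\cdot b)$. Hence, by \eqref{grp},
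\[
T_{a\star b}(g)=F(T_a(g)\cdot b)^{-1}F(g\cdot a)^{-1}gF(a)F(b)=T_b(T_a(g)).
\]
Since $T_e=\mathrm{id}$ and $T_h(e)=e$, the map $\Theta$ is a smooth representation, and $\Theta(h)^{-1}=(dT_h)_e$.

Finally, let $h=\exp tu$ and $c(s)=\exp_G(sz)\cdot h=\exp(t\exp_G(sz)\cdot u)$, so that $h^{-1}\dot c(0)=t\,z\cdot u+O(t^2)$. Differentiating $T_h(\exp_Gsz)$ at $s=0$ and using \eqref{E} gives
\[
\Theta(h)^{-1}z=\Ad_{F(h)^{-1}}z-B\bigl(F(h)^{-1}\cdot(h^{-1}\dot c(0))\bigr)=z-t\,\theta(u)z+O(t^2).
\]
Thus $d\Theta_e=\theta$.
\end{proof}

In \cite{JSZ}, the cohomologies of the two operators are defined for $k\ge1$ by
\[
\mathcal H^k(F)=H^{k-1}_{\mathrm{smooth}}(H_\star;\g),\qquad H^k(B)=H^{k-1}_{\mathrm{CE}}(\h_B;\g),
\]
with coefficients in $\Theta$ and $\theta$. As in \cite{JSZ}, we now quote the classical van Est theorem \cite{vE,Cr}. For a Lie group $L$ and a finite-dimensional smooth representation of $L$, the formula
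\[
\mathrm{VE}(f)(u_1,\dots,u_j)=\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)\,
\partial_{t_1}\cdots\partial_{t_j}\big|_{0}\,f\bigl(\exp_Lt_1u_{\sigma(1)},\dots,\exp_Lt_ju_{\sigma(j)}\bigr)
\]
defines a cochain map from smooth group cochains to Chevalley--Eilenberg cochains. If $L$ is connected and $\pi_1(L)=\dots=\pi_n(L)=0$, it induces isomorphisms in degrees $j\le n$.

Apply this to $L=H_\star$, whose underlying manifold is $H$. By Proposition~\ref{desc}, $\mathrm{VE}$ is a cochain map between the complexes of $F$ and $B$. If $H$ is connected and $\pi_1(H)=\dots=\pi_n(H)=0$, it induces isomorphisms $\mathcal H^k(F)\cong H^k(B)$ for $1\le k\le n+1$. This contains \cite[Theorems 4.7 and 4.8]{JSZ}.

\end{document}
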